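# A short proof of the approximate Strong Nine Dragon Tree Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mies and Moore proved that a graph of fractional arboricity at most $k+\frac{d}{d+k+1}$ decomposes into $k+1$ forests, one of which has components of explicitly bounded size. We give a short proof with the same bound. It rests on one extremal choice and three brief lemmas, and uses no outside results. One further paragraph gives the Nine Dragon Tree Theorem of Jiang and Yang.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$. The *fractional arboricity* of $G$ is
$$\gamma(G)=\max_{H\subseteq G,\ v(H)\ge 2}\frac{e(H)}{v(H)-1}.$$
Nash-Williams [10] proved that $G$ decomposes into $k$ forests if and only if $\gamma(G)\le k$.

Suppose that $\gamma(G)\le k+\frac{d}{d+k+1}$. Montassier, Ossona de Mendez, Raspaud and Zhu [8] conjectured that $G$ decomposes into $k+1$ forests, one of which has maximum degree at most $d$. This is now the Nine Dragon Tree Theorem of Jiang and Yang [3]. The Strong Nine Dragon Tree Conjecture, also from [8], asks that every component of that forest have at most $d$ edges. Mies and Moore proved it for $d\le k+1$ [5] and then for $d\le 2(k+1)$ [6]. Grout and Moore [2] proved its pseudoforest analogue. See also the thesis [4].

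For general $k$ and $d$, the best result we know of is the following.

**Theorem 1 (Mies and Moore [7]).** *Let $k$ and $d$ be positive integers, and put*
$$D=d+\left\lceil k\left\lfloor\frac{d-1}{k+1}\right\rfloor\left(\frac{d}{k+1}-\frac12\left\lceil\frac{d}{k+1}\right\rceil\right)\right\rceil .$$
*If $\gamma(G)\le k+\frac{d}{d+k+1}$, then $E(G)$ can be partitioned into $k+1$ forests, in one of which every component has at most $D$ edges.*

An earlier preprint of Moore [9] states a much larger bound. According to [7], Yang, Zhang and Zhu announced a result similar to Theorem 1 in 2022. We have not seen their proof.

### What is new

Our contribution is a new proof of Theorem 1. The simplest earlier proof we know is that of [7]. It first reduces to the case in which $k$ of the forests are spanning trees. It then minimises a residue function and, subject to that, a "legal order" of components. It uses the special-path lemma of [3] and a separate argument for the root component. Its main step is a sequence of exchanges, in four subcases, that must preserve nine conditions.

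We need none of these steps. We leave one edge uncoloured, allow all the forests to be disconnected, and lexicographically minimise the numbers of directed paths of each length from one vertex. With this choice, moving a single edge (Lemma 3) does the work of both the spanning-tree reduction and the special-path lemma. The sequence of exchanges is replaced by an induction that deletes a leaf of a tree (Lemma 2).

We keep several ideas from earlier work. Orienting $k$ forests towards a root, making a lexicographic choice, and counting edges in the reachable subgraph follow [3]. The idea of splitting a component among its children, and the form of the inequality in Lemma 4, come from [5, 7]. Lemma 2 is a special case of the multiple exchange property for matroid bases [1], but we prove it directly.

### Notation

Put $\lambda=\frac{d}{k+1}$, so that $\frac{d}{d+k+1}=\frac{\lambda}{\lambda+1}$, and write $z^+=\max(z,0)$. The largest integer less than $\lambda$ is $\ell=\lfloor\frac{d-1}{k+1}\rfloor=\lceil\lambda\rceil-1$. Since
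$$\lambda+k\sum_{i=0}^{\ell}(\lambda-i)=d+k\ell\Big(\lambda-\frac{\ell+1}{2}\Big),$$
we have
$$D\ \ge\ \lambda+k\sum_{i\ge0}(\lambda-i)^+. \tag{1}$$
This is the only property of the integer $D$ that the proof uses.

## 2. Splitting a tree

A forest *separates* a set $X$ of its vertices if no two vertices of $X$ lie in the same component.

**Lemma 2.** *Let $T$ be a forest and $K$ a tree, with no common edge and with $V(K)\subseteq V(T)$. If $T$ separates $X\subseteq V(K)$, then there is a set $S\subseteq E(K)$ such that $T+S$ is a forest and $K-S$ separates $X$.*

*Proof.* We use induction on $v(K)$. If $v(K)=1$, take $S=\varnothing$. Otherwise let $x$ be a leaf of $K$, and let $xu$ be its edge in $K$.

- If $x\notin X$, apply induction to $T$, $K-x$ and $X$.
- If $x\in X$ and $u$ is connected to $x$ in $T$, then $u\notin X$ and $T$ separates $X-x+u$. Apply induction to $T$, $K-x$ and $X-x+u$. The same $S$ works for $X$, because $x$ and $u$ lie in one component of $K-S$.
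- If $x\in X$ and $u$ is not connected to $x$ in $T$, then $T+xu$ is a forest that separates $X-x$. Apply induction to $T+xu$, $K-x$ and $X-x$, and add $xu$ to the resulting set. ∎

## 3. Proof of Theorem 1

### The extremal choice

Let $G$ be a counterexample with as few edges as possible, and fix an edge $e_0=rs$. A *colouring* is a partition of $E(G)-e_0$ into *blue* forests $T_1,\dots,T_k$ and a *red* forest $F$, all with vertex set $V(G)$, such that every component of $F$ has at most $D$ edges. A colouring exists by the minimality of $G$.

An *arc* is an edge together with a direction, regardless of its colour. Each colouring determines a digraph with the following arcs:

- every red edge, in both directions;
- for each $b$, every edge of the component of $T_b$ containing $r$, directed towards $r$.

The remaining edges give no arcs. Thus a vertex $v\ne r$ has exactly one outgoing arc in $T_b$ if it is connected to $r$ in $T_b$, and none otherwise. The vertex $r$ has no outgoing blue arc.

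Let $n_i$ be the number of directed paths of length $i$ that start at $s$, where paths are regarded as sequences of arcs. **Fix a colouring $\sigma=(T_1,\dots,T_k,F)$ for which $(n_1,n_2,\dots)$ is lexicographically least.**

The *depth* $h(v)$ is the length of a shortest directed path from $s$ to $v$ in $\sigma$, or $\infty$ if there is none. Depth always refers to $\sigma$, even when we discuss another colouring.

For an integer $j\ge0$, call a colouring *$j$-safe* if each of its arcs whose tail has depth less than $j$ is also an arc of $\sigma$. In a $j$-safe colouring, every directed path from $s$ of length at most $j$ is also a directed path of $\sigma$, by induction along the path.

**Lemma 3.** *In a $j$-safe colouring, every vertex of depth at most $j$ is connected to $r$ in every blue forest.*

*Proof.* Suppose this fails for a blue forest $T'$ of a $j$-safe colouring $\sigma'$. Let $q$ be a vertex of least depth that is not connected to $r$ in $T'$. Decreasing $j$ preserves safety, so we may assume that $j=h(q)$.

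If $q=s$, then adding $e_0$ to $T'$ gives the required decomposition of $G$, a contradiction. So $j\ge1$. Let $P$ be a shortest directed path from $s$ to $q$ in $\sigma$, and let $pq$ be its last edge. By the choice of $q$, the vertex $p$ is connected to $r$ in $T'$. Hence $pq$ joins two different components of $T'$. Move this edge into $T'$ from the forest of $\sigma'$ that contains it. This gives a colouring $\sigma''$.

Deleting an edge from a forest creates no arc. Adding $pq$ to $T'$ creates only arcs whose tails were not connected to $r$ in $T'$, and these tails have depth at least $j$. So $\sigma''$ is $j$-safe, and $n_i(\sigma'')\le n_i(\sigma)$ for all $i\le j$.

In $\sigma''$, however, the edge $pq$ is directed only from $q$ to $p$, so $P$ is not a directed path. Therefore $n_j(\sigma'')<n_j(\sigma)$, contrary to the choice of $\sigma$. ∎

### Children

Let $R$ be the set of vertices of finite depth. No arc of $\sigma$ leaves $R$, so every component of $F$ that meets $R$ lies inside $R$. Let $\mathcal K$ be the set of these components, and let $K_s\in\mathcal K$ be the one containing $s$.

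For each $C\in\mathcal K\setminus\{K_s\}$, choose a vertex $y$ of least depth in $C$, and an arc $x\to y$ with $h(x)=h(y)-1$. Call this the *entry arc* of $C$. Its tail $x$ lies in a different component $K\in\mathcal K$, so the arc belongs to some blue forest $T_b$. We call $C$ a *child* of $K$, or more precisely a *$b$-child*. Every member of $\mathcal K\setminus\{K_s\}$ is thus a child of exactly one member of $\mathcal K$.

**Lemma 4.** *If $C_0,\dots,C_m$ are distinct $b$-children of $K$ with $e(C_0)\le\dots\le e(C_m)$, then*
$$e(C_m)\ge D-e(K)+m .$$

*Proof.* Suppose instead that $e(K)-m+1+e(C_m)\le D$. Let $x_i\to y_i$ be the entry arc of $C_i$, and put
$$X=\{x_0,\dots,x_m\},\qquad A=\{x_0y_0,\dots,x_my_m\}.$$
The vertices $r,x_0,\dots,x_m$ are distinct, since in $T_b$ each vertex has at most one outgoing arc and $r$ has none. Deleting $A$ splits the component of $T_b$ containing $r$ into trees rooted at these vertices. So $T_b-A$ separates $X+r$.

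Let $q$ be a vertex of least depth that is not connected to $r$ in $T_b-A$, and put $j=h(q)$. Then $j\le h(x_i)<h(y_i)$ for every $i$.

Add a temporary new edge $qr$ to $T_b-A$. The result is a forest. It still separates $X$, because the component of $r$ in $T_b-A$ contains no vertex of $X$. Apply Lemma 2 to this forest and $K$ to obtain $S\subseteq E(K)$. Discard the temporary edge, and put
$$T_b'=T_b-A+S,\qquad F'=F-S+A .$$
Since $T'_b$ together with the temporary edge is a forest, $T_b'$ is a forest in which **$q$ is not connected to $r$**.

The vertices $x_0,\dots,x_m$ lie in distinct components of $K-S$. The component containing $x_i$ misses the other $m$ vertices of $X$, so it has at most $e(K)-m$ edges. In $F'$ it is joined to $C_i$ by one edge, which gives a tree with at most
$$e(K)-m+1+e(C_i)\le D$$
edges. Every other component of $F'$ is a subgraph of a component of $F$. So replacing $T_b,F$ by $T_b',F'$ gives a colouring.

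This colouring is $j$-safe. Indeed, both ends of each new red edge have depth at least $j$. Also, a vertex of depth less than $j$ is connected to $r$ in $T_b-A$, so it has the same path to $r$ in $T_b'$ as in $T_b$. Lemma 3 now says that $q$ is connected to $r$ in $T_b'$, a contradiction. ∎

### Counting

We claim that every $K\in\mathcal K$ satisfies
$$\sum_{C\text{ child of }K}(\lambda-e(C))^+\ \le\ (e(K)-\lambda)^+. \tag{2}$$
Put $\alpha=D-e(K)\ge0$. By Lemma 4, for each $b$ the $b$-children of $K$, listed in order of size, have at least $\alpha,\alpha+1,\alpha+2,\dots$ edges respectively. So the left side of (2) is at most
$$k\sum_{i\ge\alpha}(\lambda-i)^+ .$$
If $\alpha\ge\lambda$, this is $0$. If $\alpha<\lambda$, then each of the $\alpha$ terms with $i<\alpha$ in (1) is at least $1$, so the expression is at most $D-\lambda-\alpha=e(K)-\lambda$. This proves (2).

Sum (2) over $K\in\mathcal K$. Every component other than $K_s$ occurs exactly once as a child, and $(\lambda-e(K_s))^+\le\lambda$. Hence
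$$\sum_{K\in\mathcal K}(e(K)-\lambda)=\sum_{K\in\mathcal K}(e(K)-\lambda)^+-\sum_{K\in\mathcal K}(\lambda-e(K))^+\ \ge\ -\lambda .$$
Let $n=|R|$, and let $f$ be the number of red edges in $G[R]$. Since $|\mathcal K|=n-f$, this inequality reads $f-\lambda(n-f)\ge-\lambda$, that is,
$$f\ge\frac{\lambda}{\lambda+1}(n-1).$$

The colouring $\sigma$ is itself $j$-safe for every $j$. By Lemma 3, every vertex of $R$ therefore has a path to $r$ in every $T_b$. These paths are directed, so they stay in $R$. Thus $r\in R$, and each $T_b$ contains a spanning tree of $G[R]$. The graph $G[R]$ also contains the uncoloured edge $e_0=rs$. So $n\ge2$ and
$$e(G[R])\ \ge\ k(n-1)+f+1\ >\ \Big(k+\frac{d}{d+k+1}\Big)(n-1).$$
This contradicts the bound on $\gamma(G)$ and proves Theorem 1. ∎

## 4. A by-product

The same argument gives a short proof of the Nine Dragon Tree Theorem.

**Theorem 5 (Jiang and Yang [3]).** *Let $k$ and $d$ be positive integers. If $\gamma(G)\le k+\frac{d}{d+k+1}$, then $G$ decomposes into $k+1$ forests, one of which has maximum degree at most $d$.*

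*Proof.* If $d\le k+1$, then $D=d$ and Theorem 1 applies. So assume $\lambda>1$. Repeat Section 3, now requiring the red forest of a colouring to have maximum degree at most $d$. Lemma 3 still holds, since this requirement is also preserved by deleting edges. Lemma 4 was used only to prove (2), so it suffices to prove (2) again.

Let $x\to y$ be the entry arc of a $b$-child $C$ of $K$ with $e(C)<\lambda$. Then $y$ has red degree less than $d$. If $x$ did too, moving $xy$ to $F$ would give an $h(x)$-safe colouring in which $x$ is not connected to $r$ in $T_b-xy$, contrary to Lemma 3. So $x$ has red degree $d$.

Suppose $K$ has $t$ vertices of red degree $d$. Each is the tail of at most $k$ entry arcs, so the left side of (2) is at most $tk\lambda$. This settles the case $t=0$. If $t\ge1$, these vertices span at most $t-1$ red edges, so $e(K)\ge td-(t-1)$. As $d=(k+1)\lambda$, we get
$$e(K)-\lambda\ \ge\ tk\lambda+(t-1)(\lambda-1)\ \ge\ tk\lambda ,$$
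which proves (2). ∎
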